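\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\title{Massey vanishing modulo $m$ for number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harpaz and Wittenberg proved that over a number field $k$, every defined Massey product of $n\geq 3$ classes of $H^1(k,\ZZ/m)$ vanishes when $m$ is prime. For arbitrary $m$, we show that this holds for classes of equal order if and only if $k(\mu_{p^r})=k(\mu_p)$ for every prime power $p^r$ dividing $m$. When $m$ is cube-free, the same criterion is valid for all classes. We also show that the corresponding statement for local fields can fail.
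\end{abstract}

\maketitle

\section{Introduction}

The cochains of a profinite group $\Gamma$ with values in a ring $R$ carry more information than the cohomology ring, and Massey products detect part of the difference. Let $\alpha_0,\dots,\alpha_{n-1}\in H^1(\Gamma,R)$, with $n\geq 3$. A \emph{defining system} for these classes is a family of $1$-cochains $\phi_{i,j}$, for $0\leq i<j\leq n$ and $(i,j)\neq(0,n)$, such that $\phi_{i,i+1}=\alpha_i$ and
\begin{equation}\label{e:system}
\partial\phi_{i,j}=-\sum_{i<l<j}\phi_{i,l}\cup\phi_{l,j}.
\end{equation}
For $(i,j)=(0,n)$ the right-hand side is then a cocycle. The classes of the cocycles so obtained form the \emph{Massey product} $\langle\alpha_0,\dots,\alpha_{n-1}\rangle\subseteq H^2(\Gamma,R)$. It is \emph{defined} if it is non-empty, and it \emph{vanishes} if it contains $0$.

Min\'a\v c and T\^an \cite{MT16,MT17} conjectured that defined Massey products always vanish when $R=\FF_p$ and $\Gamma$ is the absolute Galois group $\Gamma_k$ of a field $k$. Among the known cases are the following:
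\begin{enumerate}
\item $n=3$, for all $k$ and $p$ \cite{Mat14,EM17,MT16};
\item $n=4$ and $p=2$, for all $k$ \cite{MS25};
\item local fields, for all $n$ and $p$ \cite{MT17};
\item number fields, for all $n$ and $p$, by Harpaz and Wittenberg \cite{HW23}.
\end{enumerate}
For general fields, Min\'a\v c, T\^an and Tho \cite{MTT26} have recently given counterexamples with $n=4$ and $p$ odd.

Much less is known for $R=\ZZ/m$. Efrat \cite{Efr20} treated triple products over fields containing $\mu_m$, when $\alpha_0$ and $\alpha_2$ are linearly independent over $\ZZ/m$. Over number fields not containing $\mu_p$, Maire, Min\'a\v c, Ramakrishna and T\^an \cite{MMRT} prove a strong form of (4) and construct representations over $\ZZ/p^r$, the characters being prescribed modulo $p$ only. In the opposite direction, Harpaz and Wittenberg \cite[\S7]{HW23} found a defined, non-vanishing triple product over $\QQ$ with $m=8$.

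Our main result identifies the condition on $k$ and $m$ that governs the problem (see Theorems~\ref{t:vanishing} and~\ref{t:counter} below).

\begin{thm}\label{t:main}
Let $k$ be a number field and let $m\geq 2$. Consider the following conditions.
\begin{enumerate}
\item[(a)] One has $k(\mu_{p^r})=k(\mu_p)$ for every prime power $p^r>1$ dividing $m$.
\item[(b)] For all $n\geq3$, every defined Massey product of $n$ classes of $H^1(k,\ZZ/m)$ that all have the same order vanishes.
\item[(c)] For all $n\geq3$, every defined Massey product of $n$ classes of $H^1(k,\ZZ/m)$ vanishes.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent. They are equivalent to \textup{(c)} if $m$ is cube-free, and more generally if $\mu_p\not\subset k$ for every prime $p$ with $p^3\mid m$.
\end{thm}

When $m$ is prime, (a) is automatic and we recover the theorem of Harpaz and Wittenberg. Condition (a) also holds whenever $\mu_m\subset k$, and (b) then applies to the characters of arbitrary cyclic extensions of degree $m$. Over $\QQ$, property (c) holds exactly when $m$ is squarefree. For $m=4$, it holds exactly when $\sqrt{-1}\in k$.

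We do not know whether (a) implies (c) in all cases. Theorem~\ref{t:vanishing} does prove this for $n\leq4$ and every $m$. It also shows that a counterexample modulo $p^r$ would have to be rather special: one would have $r\geq3$ and, after possibly reversing the tuple, $\alpha_2$ would have smaller order than some other $\alpha_i$ and would share a non-zero multiple with $\alpha_3$.

The introduction of \cite{HW23} suggests that Massey vanishing modulo any $m$ is likely to hold over local fields. This turns out to be false, and its failure accounts for condition (a).

\begin{thm}\label{t:local}
Let $K$ be a non-archimedean local field of characteristic $0$ and let $q$ be a power of a prime $p$. If $\mu_p\not\subset K$ or $\mu_q\subset K$, every defined Massey product of classes of $H^1(K,\ZZ/q)$ vanishes. The converse holds when the residue characteristic of $K$ is not $p$.
\end{thm}

We follow the general strategy of \cite{HW23}. The splitting variety of P\'al and Schlank and the main theorem of \cite{HW20}, recalled in \S\ref{s:splitting}, reduce the problem to finding local solutions that satisfy the Brauer--Manin conditions. These solutions are obtained by altering the first row and the last column of a defining system. Two steps of \cite{HW23} depend on the coefficients being a field. One is the control of the unramified Brauer group, which we carry out over $\ZZ/p^r$ in \S\ref{s:brauer}. The other is the local step, which uses that a homomorphism to $\FF_p$ is either zero or onto. In \S\ref{s:local} we replace it by a rank count for a bilinear equation. The vanishing theorem is proved in \S\ref{s:proof}; modulo $p^2$, this requires evaluating some Brauer classes that the arguments of \S\ref{s:brauer} do not eliminate. The counterexamples are constructed in \S\ref{s:counter}.

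\section{Massey products, embedding problems and splitting varieties}\label{s:splitting}

By the Chinese remainder theorem, a Massey product modulo $m$ is defined, or vanishes, if and only if this is true of each of its primary components. We therefore fix a prime power $q=p^r>1$ and put $R=\ZZ/q$. By a \emph{character} we mean a continuous homomorphism to $R$ or to $\FF_p$. A bar over an $R$-valued cochain denotes its reduction modulo $p$. As $R$ is self-injective, an $R$-valued character that vanishes on the kernel of another one is a multiple of it.

Fix $n\geq3$. Let $U$ be the group of upper unitriangular matrices over $R$ with rows and columns indexed by $0,\dots,n$. We write $E_{i,j}$ for the matrix units and $e_{i,j}=1+E_{i,j}$. Let $U^h$ consist of the matrices whose first $h$ superdiagonals vanish, and put
\[
Z=U^{n-1},\qquad A=U/U^1=R^n,\qquad B=U^1/U^3 .
\]
The group $B$ is the abelianization of $U^1$. It is a free $R$-module on the images $\eps_{i,j}$ of the $e_{i,j}$ with $2\leq j-i\leq3$. The formula $\tau(M)_{i,j}=(M^{-1})_{n-j,n-i}$ defines an involutive automorphism $\tau$ of $U$. It preserves each $U^h$ and acts on $A$ by reversing the coordinates and changing their signs.

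We regard a tuple $\alpha_0,\dots,\alpha_{n-1}\in H^1(k,R)$ as a homomorphism $\alpha\colon\Gamma_k\to A$. As observed by Dwyer \cite{Dwy75}, the equations \eqref{e:system} say that the $\phi_{i,j}$ are the entries of a homomorphism $\phi\colon\Gamma_k\to U/Z$. Thus the Massey product is defined if and only if $\alpha$ lifts to $U/Z$, and it vanishes if and only if $\alpha$ lifts to $U$. We let $\Gamma_k$ act on $B$ by conjugation through $\alpha$, and set $\widehat B=\Hom(B,\mu_q)$.

Now let $k$ be a number field, with cyclotomic character $\chi\colon\Gamma_k\to\ZZ_p^*$. Given a homomorphism $\theta$ from $\Gamma_k$ to a finite group $H$, let $T_\theta$ be the right $H$-torsor whose set of geometric points is $H$, with $\sigma$ acting by left multiplication by $\theta(\sigma)$. Choose an embedding of $U$ in $G(k)$, where $G$ is a special linear group, and put
\[
V=(G\times T_\alpha)/U .
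\]
This construction, due to P\'al and Schlank \cite[\S9]{PS22}, applies to any finite embedding problem; see also \cite[\S2]{HW23}. The variety $V$ is a homogeneous space of $G$ with geometric stabilizer $U^1$, the outer Galois action on $U^1$ is conjugation through $\alpha$, and $V(k)\neq\varnothing$ if and only if $\alpha$ lifts to $U$.

\begin{thm}[{\cite[Th\'eor\`eme B]{HW20}}]\label{t:HW}
Consider a homogeneous space of $G$ over $k$ whose geometric stabilizer is finite and has a filtration with cyclic quotients by normal subgroups stable under the outer Galois action. If it has a family of local points orthogonal to its unramified Brauer group, then it has a rational point.
\end{thm}

This applies to $V$, because $U^1$ is a normal subgroup of the $p$-group $U$.

The geometric Picard group of $V$ is $\widehat B$. Hence the Hochschild--Serre spectral sequence gives a map from $\Br_1(V)=\Ker(\Br(V)\to\Br(V_{\bar k}))$ to $H^1(k,\widehat B)$, whose kernel consists of the constant classes. We shall use the following half of a formula going back to Harari, Demarche and Lucchini Arteche.

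\begin{prop}[{\cite[Proposition 3.3]{HW23}}]\label{p:formula}
Let $\sigma\mapsto\beta_\sigma$ be a cocycle representing the image in $H^1(k,\widehat B)$ of an unramified element of $\Br_1(V)$. If $\sigma\in\Gamma_k$ sends the conjugacy class of $u\in U^1$ to that of $u^{\chi(\sigma)}$, then $\beta_\sigma$ is trivial on the image of $u$ in $B$.
\end{prop}

\section{The Brauer group of the splitting varieties}\label{s:brauer}

We keep the notation of \S\ref{s:splitting} and begin with the transcendental part of $\Br_\nr(V)$. For $r=1$, the group-theoretic content of the next statement is due to Michailov \cite{Mic13}.

\begin{prop}\label{p:trans}
One has $\Br_\nr(V_{\bar k})=0$.
\end{prop}

\begin{proof}
By Bogomolov \cite{Bog88}, this group consists of the classes of $H^2(U^1,\QQ/\ZZ)$ that vanish on all bicyclic subgroups. In the central extension $\widetilde U$ attached to such a class, lifts of commuting elements commute. We must show that $\widetilde U\to U^1$ splits.

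The group $U^1$ is generated by the $e_{i,j}$ with $j-i\geq2$, subject to the relations
\[
e_{i,j}^q=1,\qquad [e_{i,l},e_{l,j}]=e_{i,j},\qquad [e_{i,j},e_{i',j'}]=1\quad(j\neq i',\ i\neq j').
\]
Indeed, these allow one to collect any word into an ordered product of powers of the generators. Choose lifts $\hat e_{i,j}\in\widetilde U$ of order $q$, which is possible as $\QQ/\ZZ$ is divisible. For $i+2\leq l<l'\leq j-2$, the elements $\hat e_{i,l},\hat e_{l,j}$ commute with $\hat e_{i,l'},\hat e_{l',j}$, so that
\[
[\hat e_{i,l}\hat e_{l',j},\,\hat e_{l,j}\hat e_{i,l'}]=[\hat e_{i,l},\hat e_{l,j}]\,[\hat e_{i,l'},\hat e_{l',j}]^{-1}.
\]
The left-hand side is thus a commutator with trivial image in $U^1$, and so it is trivial. Hence, for $j-i\geq4$, the lift $\tilde e_{i,j}=[\hat e_{i,l},\hat e_{l,j}]$ of $e_{i,j}$ does not depend on $l$. It commutes with $\hat e_{i,l}$, whence $\tilde e_{i,j}^q=[\hat e_{i,l}^q,\hat e_{l,j}]=1$. Put $\tilde e_{i,j}=\hat e_{i,j}$ for $j-i\leq3$. As commutators do not depend on the choice of lifts, the $\tilde e_{i,j}$ satisfy all the relations.
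\end{proof}

\begin{define}
Call $u\in U^1$ \emph{stable} if it is conjugate in $U^1$ to $u^\ell$ for every integer $\ell\equiv1\bmod q$. For $a\in A$, let $L(a)\subseteq B$ be generated by the images of the stable elements that commute with some lift of $a$ to $U$. Let $\Sigma\subseteq H^1(k,\widehat B)$ be the group of classes $\beta$ such that $\beta_\sigma$ is trivial on $L(\alpha(\sigma))$ for all $\sigma\in\Gamma_{k(\mu_q)}$.
\end{define}

The last condition does not depend on the cocycle, since $\sigma$ fixes $L(\alpha(\sigma))$ and $\mu_q$. These definitions are compatible with $\tau$. By Propositions~\ref{p:formula} and~\ref{p:trans}, the group $\Br_\nr(V)$ lies in $\Br_1(V)$ and maps to $\Sigma$.

\begin{prop}\label{p:criterion}
Suppose given lifts $\theta\colon\Gamma_k\to U/U^3$ and $\rho_v\colon\Gamma_{k_v}\to U$ of $\alpha$, for all places $v$. Let $c_v$ be the $B$-valued cocycle $\sigma\mapsto\rho_v(\sigma)\theta(\sigma)^{-1}$. If $\beta\cup c_v=0$ in $H^2(k_v,\mu_q)$ for all $v$ and all $\beta\in\Sigma$, then $\alpha$ lifts to $U$.
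\end{prop}

\begin{proof}
Left multiplication on $T_\theta$ makes $W=(G\times T_\theta)/U$ a torsor over $V$ under the Galois module $B$. Geometrically it is the cover $G/U^3\to G/U^1$, so its type is, up to sign, the identification of $\widehat B$ with the geometric Picard group. By \cite[Theorem 4.1.1]{Sko01}, every element of $\Br_\nr(V)$ is therefore the sum of a constant class and of $\beta\cup[W]$ for some $\beta\in\Sigma$.

As $H^1(k_v,G)$ is trivial, there is $g\in G(\bar k_v)$ with $\sigma(g)=g\rho_v(\sigma)$ for all $\sigma\in\Gamma_{k_v}$. The class of $(g,1)$ is a point $x_v\in V(k_v)$. In $W$ we have $\sigma[g,1]=[g,\theta(\sigma)\rho_v(\sigma)^{-1}]$, so the fibre of $W$ above $x_v$ has class $\pm c_v$. Hence $(x_v)$ is orthogonal to $\Br_\nr(V)$, and Theorem~\ref{t:HW} applies.
\end{proof}

To bound $\Sigma$ we need stable elements. Note that the exponent of $U^1$ may exceed $q$.

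\begin{lem}\label{l:stable}
Let $u=1+X\in U^1$. Suppose that there is a function $\delta\colon\{0,\dots,n\}\to\ZZ$ with $\delta(j)=\delta(i)+1$ whenever $X_{i,j}\neq0$. Then $u$ is stable.
\end{lem}

\begin{proof}
For $f\colon\ZZ\to R$, let $D_f$ be the diagonal matrix with entries $f(\delta(i))$. Then $XD_f=D_{f(\cdot+1)}X$. Let $\mathcal A_h$ be the additive group generated by the $D_fX^i$ with $i\geq h$. We have $\mathcal A_h\mathcal A_{h'}\subseteq\mathcal A_{h+h'}$, and $u^\ell\in u+\mathcal A_2$ for $\ell\equiv1\bmod q$. Suppose that $u'\equiv u+D_gX^{h+1}$ modulo $\mathcal A_{h+2}$, with $h\geq1$. Choose $f$ with $f(\cdot+1)-f=g$ and put $Q=1+D_fX^h\in U^1$. Then $Qu'Q^{-1}\equiv u$ modulo $\mathcal A_{h+2}$. As $X$ is nilpotent, the lemma follows by iteration.
\end{proof}

The next statement is the analogue of \cite[Proposition 4.2]{HW23}.

\begin{prop}\label{p:noroots}
If $\mu_p\not\subset k$, then $\Sigma=0$.
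\end{prop}

\begin{proof}
The generators $e_{i,j}$ of $U^1$ are stable, so $L(0)=B$. Every class in $\Sigma$ is thus inflated from the image $H$ of $(\alpha,\chi)\colon\Gamma_k\to A\times R^*$. Choose $\sigma$ with $\chi(\sigma)\not\equiv1\bmod p$. Then $\sigma^q$ acts on $\widehat B$ as a scalar $\lambda\not\equiv1\bmod p$. As $H$ is abelian, the unit $\lambda-1$ kills $H^1(H,\widehat B)$.
\end{proof}

For the rest of this section we assume $n\geq4$. The following lemma takes the place of \cite[Lemma 4.13]{HW23}, from which we borrow the use of the matrix with entries $a_ia_{i+1}$.

\begin{lem}\label{l:commute}
Let $a=(a_0,\dots,a_{n-1})\in A$. If $a_2=0$, then $\eps_{0,2}\in L(a)$. Moreover, $\eps_{0,3}\in L(a)$ in each of the following cases.
\begin{enumerate}
\item[(i)] One has $a_2a_3=0$.
\item[(ii)] There are lifts $\tilde a_i\in\ZZ_p$, with $\tilde a_2\neq0$, and an index $4\leq j\leq n$, such that $\tilde a_2$ divides $\tilde a_i\tilde a_{i+1}$ for $3\leq i\leq j-2$, and such that either $j=n$ or $q\tilde a_2$ divides $\tilde a_{j-2}\tilde a_{j-1}\tilde a_j$.
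\end{enumerate}
\end{lem}

\begin{proof}
Let $N=\sum a_iE_{i,i+1}$. If $a_2=0$, then $e_{0,2}$ commutes with $1+N$, which gives the first assertion. For the second, it suffices to find matrices $X=\sum x_iE_{i,i+2}$ and $Y=\sum_{i\text{ even}}y_iE_{i,i+2}$ with
\[
NX=XN,\qquad YX-XY=a_3E_{0,4}.
\]
Indeed, $1+X$ then commutes with $1+N$. Since $E_{0,3}N=a_3E_{0,4}$ and $NE_{0,3}=YE_{0,3}=E_{0,3}Y=0$, the element $1+X+E_{0,3}$ commutes with $1+N+Y$. Both $1+X$ and $1+X+E_{0,3}$ are stable, by Lemma~\ref{l:stable} with $\delta(i)=\lfloor i/2\rfloor$, and their images in $B$ differ by $\eps_{0,3}$.

In case (i), take $X=a_3E_{0,2}$ and $Y=-E_{2,4}$.

In case (ii), put $b_i=\tilde a_i\tilde a_{i+1}$ for $i\leq j-2$ and $b_i=0$ for $i>j-2$. Then $\tilde a_2$ divides $b_i$ for all $i\geq1$. Let $g$ be one of $\tilde a_2$, $b_0$ with the least valuation, and let $x_i$ be the image of $b_i/g$ in $R$. The equation $NX=XN$ reads $a_ix_{i+1}=x_ia_{i+2}$ for $0\leq i\leq n-3$. This is clear for $i\neq j-2$, and follows from the last hypothesis for $i=j-2$. If $g=\tilde a_2$, then $x_2=a_3$ and we take $Y=E_{0,2}$. If $g=b_0$, then $x_0=1$ and we take $y_0=0$ and $y_i=-b_i/\tilde a_2$ for even $i\geq2$. The $(i,i+4)$ entry $y_ix_{i+2}-x_iy_{i+2}$ of $YX-XY$ is then $a_3$ for $i=0$ and zero otherwise.
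\end{proof}

Consider the Galois submodules $B'=R\eps_{0,2}\oplus R\eps_{0,3}$ and $B''=\tau(B')=R\eps_{n-2,n}\oplus R\eps_{n-3,n}$ of $B$. For $\beta\in\Sigma$, let $\beta'$ and $\beta''$ be its images in $H^1(k,\widehat{B'})$ and $H^1(k,\widehat{B''})$.

\begin{define}
Let $I_i\subseteq R$ be the image of $\alpha_i$. We say that $\alpha$ is \emph{left admissible} if $I_iI_{i+1}\subseteq I_2$ for all $3\leq i\leq n-2$, or if $R\alpha_2\cap R\alpha_3=0$. It is \emph{admissible} if both $\alpha$ and $\tau\circ\alpha$ are left admissible.
\end{define}

Every $\alpha$ is admissible if $n=4$ or $r=1$. So is any $\alpha$ in which $\alpha_2$ and $\alpha_{n-3}$ have maximal order among the $\alpha_i$.

\begin{prop}\label{p:restriction}
Assume that $\mu_q\subset k$, identify $\mu_q$ with $R$, and let $\beta\in\Sigma$.
\begin{enumerate}
\item[(i)] If $\alpha$ is left admissible, then $\beta'=0$.
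\item[(ii)] Suppose that $r=2$ and $\beta'\neq0$. Then $\alpha_2$ is a unit multiple of $p\alpha_3$, and $\beta'$ is a unit multiple of the class of the cocycle whose value at $\sigma$ is $w\eps_{0,2}+z\eps_{0,3}\mapsto p\alpha_3(\sigma)z$. Moreover, $\eps_{0,3}\notin L(\alpha(\sigma))$ whenever $\alpha_3(\sigma)$ is a unit.
\end{enumerate}
\end{prop}

\begin{proof}
Put $s(\sigma)=\beta_\sigma(\eps_{0,2})$ and $t(\sigma)=\beta_\sigma(\eps_{0,3})$. The element $\eps_{0,3}$ is invariant and $\sigma^{-1}\eps_{0,2}=\eps_{0,2}+\alpha_2(\sigma)\eps_{0,3}$. Thus $t$ is a character,
\[
s(\sigma\sigma')=s(\sigma)+s(\sigma')+\alpha_2(\sigma)t(\sigma'),
\]
and the coboundaries are the multiples of $(s,t)=(\alpha_2,0)$. By Lemma~\ref{l:commute}, $s$ vanishes on $\Ker(\alpha_2)$, and $t(\sigma)=0$ whenever $\alpha_2(\sigma)\alpha_3(\sigma)=0$. In particular $t\in R\alpha_2\cap R\alpha_3$. If $I_2t=0$, then $s$ is a character, hence a multiple of $\alpha_2$, and $\beta'$ is represented by $(0,t)$.

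For (i), it remains to see that $t=0$ when $I_2$ is non-zero and contains $I_iI_{i+1}$ for all $i\geq3$. Choose $\sigma$ such that $\alpha_2(\sigma)$ generates $I_2$. Lemma~\ref{l:commute}(ii), with $j=n$, gives $t(\sigma)=0$. As $t\in R\alpha_2$, this forces $t=0$.

In the situation of (ii), we have $t\neq0$, and $I_2\neq R$ by (i). So $I_2=pR$, $t$ is a unit multiple of $\alpha_2$, and $I_2t=0$. If $p\alpha_3(\sigma)=0$, then $\alpha_2(\sigma)\alpha_3(\sigma)=0$ and $t(\sigma)=0$. Hence $t$ is a unit multiple of $p\alpha_3$. The last assertion now follows from the definition of $\Sigma$.
\end{proof}

\section{Lifting over local fields}\label{s:local}

Let $K$ be a completion of a number field, and let $\phi\colon\Gamma_K\to U/Z$ be a homomorphism with superdiagonal $\alpha_0,\dots,\alpha_{n-1}$, where $n\geq3$.

\begin{define}
A \emph{correction} of $\phi$ is a homomorphism $\rho\colon\Gamma_K\to U$ with the same superdiagonal as $\phi$ and such that $\rho_{i,j}=\phi_{i,j}$ for $1\leq i<j\leq n-1$. We then write $\Delta_{i,j}=\rho_{i,j}-\phi_{i,j}$ for $(i,j)\neq(0,n)$.
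\end{define}

For $n\geq5$, the equations \eqref{e:system} give
\begin{equation}\label{e:delta}
\partial\Delta_{0,2}=0,\qquad \partial\Delta_{0,3}=-\Delta_{0,2}\cup\alpha_2,\qquad \partial\Delta_{0,4}=-\Delta_{0,2}\cup\phi_{2,4}-\Delta_{0,3}\cup\alpha_3 .
\end{equation}
In particular $\bar\Delta_{0,3}$ is a character if $\bar\alpha_2=0$. Likewise $\bar\Delta_{n-3,n}$ is a character if $\bar\alpha_{n-3}=0$.

\begin{prop}\label{p:local}
If $\mu_p\not\subset K$ or $\mu_q\subset K$, then $\phi$ has a correction. If $n\geq5$, $q>2$ and $K$ is a finite extension of $\QQ_p(\mu_q)$, the correction can be chosen so that, in $H^2(K,\FF_p)$,
\begin{equation}\label{e:extra}
\bar\alpha_3\cup\bar\Delta_{0,3}=0\ \text{ if }\bar\alpha_2=0,\qquad\text{and}\qquad \bar\alpha_{n-4}\cup\bar\Delta_{n-3,n}=0\ \text{ if }\bar\alpha_{n-3}=0.
\end{equation}
\end{prop}

The proof rests on a lemma of linear algebra.

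\begin{lem}\label{l:bilinear}
Let $X\times Y\to R$ be a perfect pairing of free $R$-modules of rank $e$. Let $\lambda\colon X\to R^a$ and $\lambda'\colon Y\to R^b$ be linear maps, with $a+b\leq e$. For all $x\in X$ and $y\in Y$, there exist orthogonal elements $x'\in X$ and $y'\in Y$ with $\lambda(x')=\lambda(x)$ and $\lambda'(y')=\lambda'(y)$.
\end{lem}

\begin{proof}
We may assume that $a+b=e$, and we identify $X$ with $\Hom(Y,R)$. The map $\lambda$ is evaluation at $a$ elements of $Y$. By the Smith normal form, these lie in a direct summand $Y_1$ of rank $a$, and $\Ker(\lambda')$ contains a direct summand $Y_2$ of $Y$ of rank $a$.

Two subspaces of $Y/pY$ of equal dimension have a common complement: as long as they are proper, adjoin to both a vector lying in neither. Lifting a basis of such a complement, we obtain $Y_0$ with $Y=Y_0\oplus Y_1=Y_0\oplus Y_2$. Let $y'$ be the projection of $y$ to $Y_0$ along $Y_2$, and let $x'$ be the linear form that agrees with $x$ on $Y_1$ and vanishes on $Y_0$.
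\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
If $\mu_p\not\subset K$ or $K=\mathbf C$, then $H^2(K,R)=0$ and $\phi$ itself lifts to $U$. We exclude these cases, so that $\mu_q\subset K$.

The maximal pro-$p$ quotient of $\Gamma_K$ has $d=\dim K^*/K^{*p}$ generators $g_1,\dots,g_d$ and one relation, and the cup product on $H^1(K,\FF_p)$ is non-degenerate \cite[Chapter VII, \S5]{NSW}. We have $d\geq2$, except when $K=\mathbf R$ and $q=2$. Substituting $1+X_i$ for $g_i$ in the relator gives an element $1+f$ of $R\langle\!\langle X_1,\dots,X_d\rangle\!\rangle$. Homomorphisms $\Gamma_K\to U$ correspond to tuples $N=(N_1,\dots,N_d)$ of strictly upper triangular matrices with $f(N)=0$.

As $H^1(K,R)\simeq K^*/K^{*q}$ is free of rank $d$, the series $f$ has no linear term. Its quadratic term is a bilinear form $\omega$ on $R^d$. Two characters modulo $p$ are orthogonal for $\omega$ exactly when they form the superdiagonal of a unitriangular representation of size $3$ over $\FF_p$, that is, when their cup product vanishes. Hence $\omega$ is perfect.

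Choose $N$ such that $1+N_i$ lifts $\phi(g_i)$ for each $i$. All the entries $f_{i,j}$ of $f(N)$ vanish, except perhaps $f_{0,n}$. Let $\nu_{i,j}\in R^d$ be the vector of $(i,j)$ entries of $N_1,\dots,N_d$. The entry $f_{i,j}$ is a sum, over the chains $i=i_0<i_1<\dots<i_h=j$ with $h\geq2$, of multilinear forms in $\nu_{i_0,i_1},\dots,\nu_{i_{h-1},i_h}$; for $h=2$ the form is $\omega$. We first vary
\[
x=(\nu_{0,l})_{2\leq l\leq n-2},\qquad y=(\nu_{l,n})_{2\leq l\leq n-2},
\]
each of which ranges over a free module of rank $d(n-3)$. Apart from $f_{0,n}$, the only entries affected are $f_{0,3},\dots,f_{0,n-1}$, which are affine functions of $x$ alone, and $f_{1,n},\dots,f_{n-3,n}$, which are affine functions of $y$ alone.

Let $I$ be the ideal generated by the coordinates of $\nu_{0,1}$ and $\nu_{n-1,n}$. The chains with $i_1=1$ or $i_{h-1}=n-1$ contribute elements of $I$ to $f_{0,n}$. The other chains contribute a bilinear form in $(x,y)$. Its matrix is block triangular, since $i_1\leq i_{h-1}$, and its diagonal blocks are equal to $\omega$. It is therefore perfect.

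If $d\geq2$, Lemma~\ref{l:bilinear} applies with $a=b=n-3$. It also applies when $K=\mathbf R$. In that case $R=\FF_2$ and $f=X_1^2$, and the linear parts of our affine functions are $x\mapsto xN''$ and $y\mapsto N'y$, for square submatrices $N',N''$ of $N_1$ of size $n-3$. The entries of $N'N''$ are entries of $N_1^2$ other than the corner, so $N'N''=0$ and the two ranks add up to at most $n-3$.

In all cases we can thus change $x$ and $y$ so that $f_{0,n}\in I$, the other entries of $f(N)$ remaining zero. The vectors $\nu_{1,n}$ and $\nu_{0,n-1}$ occur only in $f_{0,n}$, through the expression $\omega(\nu_{0,1},\nu_{1,n})+\omega(\nu_{0,n-1},\nu_{n-1,n})$, which takes every value in $I$. Adjusting them gives $f(N)=0$, and hence a correction.

Under the additional hypotheses, $d=[K:\QQ_p]+2\geq4$, and $\nu_{0,3}$, $\nu_{n-3,n}$ are components of $x$, $y$ respectively. Each condition in \eqref{e:extra} is ensured by keeping the value of one more linear form unchanged. Lemma~\ref{l:bilinear} still applies, as $2(n-2)\leq4(n-3)$.
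\end{proof}

\section{Proof of the vanishing theorem}\label{s:proof}

\begin{thm}\label{t:vanishing}
Let $k$ be a number field with $k(\mu_p)=k(\mu_q)$, where $q=p^r$. Let $n\geq3$, and let $\alpha_0,\dots,\alpha_{n-1}\in H^1(k,\ZZ/q)$ be classes whose Massey product is defined. This product vanishes in each of the following cases:
\begin{enumerate}
\item $n\leq4$;
\item $\mu_p\not\subset k$;
\item $n\geq4$ and $\alpha$ is admissible (for instance, all the $\alpha_i$ have the same order);
\item $r\leq2$.
\end{enumerate}
\end{thm}

Fix a lift $\phi\colon\Gamma_k\to U/Z$ of $\alpha$. At a finite place not dividing $p$ one has $d=2$, and the rank count of \S\ref{s:local} leaves no room for imposing \eqref{e:extra}. The following lemma shows that, when $r=2$, this condition holds automatically whenever it is needed.

\begin{lem}\label{l:tame}
Suppose that $r=2$, $n\geq5$, $\mu_q\subset k$, and $\beta'\neq0$ for some $\beta\in\Sigma$. Let $K$ be the completion of $k$ at a finite place not dividing $p$. Then every correction of $\phi|_{\Gamma_K}$ satisfies $\bar\alpha_3\cup\bar\Delta_{0,3}=0$.
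\end{lem}

\begin{proof}
We restrict all cochains to $\Gamma_K$. The module $H^1(K,R)$ is free of rank $2$ and surjects onto $H^1(K,\FF_p)$. Hence the map $\iota\colon\FF_p\to R$, $1\mapsto p$, is injective on $H^2$. The cup product on the plane $H^1(K,\FF_p)$ is non-degenerate and alternating (for $p=2$, because $\mu_4\subset K$). We may assume that $\bar\alpha_3\neq0$. The line $\Lambda=\FF_p\bar\alpha_3$ is then its own orthogonal.

Put $w_i=\phi_{i,i+2}$. By Proposition~\ref{p:restriction}(ii), $\alpha_2$ is a unit multiple of $p\alpha_3$. So $\bar w_2$ is a character, and the second equation of \eqref{e:delta} gives $\bar\Delta_{0,2}\in\Lambda$. By the third equation, it suffices to prove that $\bar w_2\in\Lambda$.

Call an index $i$ \emph{large} if $\bar\alpha_i\neq0$, and \emph{small} otherwise. Call it \emph{aligned} if $\alpha_i=u_i$ or $\alpha_i=pu_i$ for a character $u_i$ such that $\bar u_i$ spans $\Lambda$. The indices $2$ and $3$ are aligned, the first being small and the second large. Let $j\geq4$ be the least index such that either $j$ is not aligned or $j-2,j-1,j$ are all small; put $j=n$ if there is none.

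Choose $\sigma\in\Gamma_K$ such that $\alpha_3(\sigma)$ is a unit. If $j<n$ is not aligned, then $\alpha_j$ is a multiple of a character $u$ for which $(\alpha_3,u)\colon\Gamma_K\to R^2$ is onto, and we require in addition that $\alpha_j(\sigma)=0$. Lift the coordinates of $a=\alpha(\sigma)$ to $\ZZ_p$, lifting $0$ to $0$. Then $\tilde a_2$ has valuation $1$, and the last hypothesis of Lemma~\ref{l:commute}(ii) holds. But $\eps_{0,3}\notin L(a)$, by Proposition~\ref{p:restriction}(ii). So there is an index $3\leq h\leq j-2$ such that $h$ and $h+1$ are both large. Take the least such $h$. The indices $2,\dots,h+1$ are aligned, and among $2,\dots,h$ there are neither two consecutive large indices nor three consecutive small ones. In particular $\bar w_2,\dots,\bar w_{h-1}$ are characters.

We prove by descending induction that $\bar w_{l-1}\in\Lambda$ for every large $l$ with $3\leq l\leq h$. The case $l=3$ is what we need. By \eqref{e:system}, the cochains
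\[
C_i=\alpha_i\cup w_{i+1}+w_i\cup\alpha_{i+2}
\]
are coboundaries. For $l=h$, reducing $C_{h-1}$ modulo $p$ gives $\bar w_{h-1}\cup\bar\alpha_{h+1}=0$, as required.

Let $l<h$ be large. Then $l-1$ and $l+1$ are small, and
\[
C_{l-1}=\iota(\bar u_{l-1}\cup\bar w_l+\bar w_{l-1}\cup\bar u_{l+1}).
\]
Thus $\bar w_l\in\Lambda$ implies $\bar w_{l-1}\in\Lambda$. If $l+2$ is large, then $\bar w_{l+1}\in\Lambda$ by induction, and reducing $C_l$ modulo $p$ gives $\bar w_l\in\Lambda$.

Otherwise $l+2$ is small and $l+3\leq h$ is large, so $\bar w_{l+2}\in\Lambda$ by induction. The cochain $\alpha_{l+1}\cup\alpha_{l+2}$ is zero, so $w_{l+1}$ is a character. As $\alpha_{l+1}\cup w_{l+2}=\iota(\bar u_{l+1}\cup\bar w_{l+2})$ and $C_{l+1}$ are coboundaries, we get $w_{l+1}\cup\alpha_{l+3}=0$ in $H^2(K,R)$. There are two cases.
\begin{itemize}
\item If $\bar w_{l+1}\neq0$, it spans $\Lambda$. Equation \eqref{e:system} for the entry $(l-1,l+3)$, reduced modulo $p$, gives $\bar w_{l-1}\cup\bar w_{l+1}=0$. Hence $\bar w_{l-1}\in\Lambda$.
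\item If $\bar w_{l+1}=0$, then $w_{l+1}=\iota\eta$ with $\eta\cup\bar\alpha_{l+3}=0$, that is, $\eta\in\Lambda$. Now $C_l=\iota(\bar\alpha_l\cup\eta+\bar w_l\cup\bar u_{l+2})$, whence $\bar w_l\in\Lambda$.
\end{itemize}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vanishing}]
Since $k(\mu_p)=k(\mu_q)$, Proposition~\ref{p:local} applies to every completion of $k$. For each place $v$, choose a correction $\rho_v$ of $\phi|_{\Gamma_{k_v}}$, satisfying \eqref{e:extra} whenever the second part of that proposition applies.

Suppose first that $n=3$; here we argue as in \cite[Lemma 4.15]{HW23}. The group $U^1=B$ is abelian, and the obstruction to lifting $\alpha$ is an everywhere locally trivial class in $H^2(k,B)$. By Poitou--Tate duality, it suffices to show that any everywhere locally trivial $\beta\in H^1(k,\widehat B)$ is zero. As $[k(\mu_q):k]$ is prime to $p$, we may assume for this that $\mu_q\subset k$. The character $\sigma\mapsto\beta_\sigma(\eps_{0,3})$ is locally trivial, hence zero. Then $T(\sigma)=(\beta_\sigma(\eps_{0,2}),\beta_\sigma(\eps_{1,3}))$ defines a homomorphism $\Gamma_k\to R^2$, and the coboundaries correspond to the multiples of $T_0=(\alpha_2,-\alpha_0)$. By Chebotarev's theorem, $T(\sigma)\in RT_0(\sigma)$ for all $\sigma$. So $T$ is the composite of $T_0$ with an endomorphism of its image that preserves every cyclic subgroup. Write this image as $Rg_1\oplus Rg_2$. If the endomorphism multiplies $g_1+g_2$ by $\lambda$, it multiplies both $g_1$ and $g_2$ by $\lambda$. Thus $T=\lambda T_0$ and $\beta=0$.

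Now let $n\geq4$, so that $Z\subseteq U^3$. We apply Proposition~\ref{p:criterion} to the $\rho_v$ and to the reduction $\theta$ of $\phi$ modulo $U^3$. If $\mu_p\not\subset k$, then $\Sigma=0$ by Proposition~\ref{p:noroots}, and we are done. Assume therefore that $\mu_q\subset k$. As $\rho_v$ is a correction, $c_v$ takes values in $B'\oplus B''$. Writing $c_v=c_v'+c_v''$ accordingly, we have, for $\beta\in\Sigma$,
\[
\beta\cup c_v=\beta'\cup c_v'+\beta''\cup c_v''.
\]
If $\alpha$ is admissible, Proposition~\ref{p:restriction}(i), applied to $\alpha$ and to $\tau\circ\alpha$, gives $\beta'=\beta''=0$. This proves (3), and with it the cases $n=4$ and $r=1$.

There remains the case $r=2$, $n\geq5$. Suppose that $\beta'\neq0$. By Proposition~\ref{p:restriction}(ii) we have $\bar\alpha_2=0$, so the coefficient of $\eps_{0,3}$ in $c_v'$ is congruent to $\Delta_{0,3}$ modulo $p$, and $\beta'\cup c_v'$ is a multiple of the image of $\bar\alpha_3\cup\bar\Delta_{0,3}$ in $H^2(k_v,R)$. This class vanishes by \eqref{e:extra} if $v\mid p$, and by Lemma~\ref{l:tame} at the other finite places. The infinite places are complex. Thus $\beta'\cup c_v'=0$ in all cases. The involution $\tau$ carries corrections to corrections and exchanges the two conditions in \eqref{e:extra}, so $\beta''\cup c_v''=0$ as well.
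\end{proof}

\section{Counterexamples}\label{s:counter}

We finally show that the hypothesis on roots of unity is necessary. Let $K$ be a non-archimedean local field whose residue field has cardinality $\ell$ prime to $p$. Suppose that $\mu_p\subset K$ and $\mu_q\not\subset K$, so that $s=v_p(\ell-1)$ satisfies $1\leq s<r$. The maximal pro-$p$ quotient of $\Gamma_K$ is generated by a Frobenius lift $F$ and a generator $T$ of inertia, with the single relation $FTF^{-1}=T^\ell$. Put
\[
n=\lceil r/s\rceil+1\geq3,\qquad e_d=r-1-s(d-1)\quad(1\leq d\leq n-1),
\]
so that $0\leq e_{n-1}<s$. Let $J=\sum_{i=0}^{n-1}E_{i,i+1}$ and
\[
X=p^{e_{n-1}}\sum_{j=1}^{n-1}(\ell-1)^{n-1-j}E_{0,j}.
\]
The entry $X_{0,1}$ has valuation $r-1$. We have $X^2=JX=0$, and $XJ$ agrees with $(\ell-1)X$ outside the corner. Hence $F\mapsto(1+J)^{-1}$, $T\mapsto1+X$ defines a homomorphism $\phi_K\colon\Gamma_K\to U/Z$. Each of its superdiagonal characters sends $F$ to $-1$, and is thus surjective.

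\begin{prop}\label{p:counter}
The superdiagonal of $\phi_K$ does not lift to a homomorphism $\Gamma_K\to U$.
\end{prop}

\begin{proof}
Suppose that a lift sends $F$ to $1+P$ and $T$ to $1+N$. Write $(1+N)^\ell=1+\ell N+N^2g(N)$, where $g$ is a polynomial. The relation between $F$ and $T$ becomes
\begin{equation}\label{e:tame}
(\ell-1)N=PN-\ell NP-N^2g(N)(1+P).
\end{equation}
We claim that for $1\leq d\leq n-1$, the entry $N_{0,d}$ has valuation exactly $e_d$, while $N_{i,i+d}\in p^{e_d+1}R$ for $i\geq1$. This holds for $d=1$.

Let $2\leq d\leq n$, assume the claim up to $d-1$, and consider the $(i,i+d)$ entry of \eqref{e:tame} modulo $p^{e_{d-1}+1}$. The entries of $N$ on the first $d-2$ superdiagonals vanish to this modulus, and so does $N_{i+1,i+d}$. The last term of \eqref{e:tame} contributes nothing: for $d\geq3$ each of its monomials contains an entry of $N$ from the first $d-2$ superdiagonals, and for $d=2$ it lies in $p^{2r-2}R=0$. As the superdiagonal entries of $P$ equal $-1$, we are left with
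\[
(\ell-1)N_{i,i+d}\equiv\ell N_{i,i+d-1}\pmod{p^{e_{d-1}+1}}.
\]
For $d\leq n-1$ this proves the claim for $d$. For $d=n$ it shows that $p^s$ divides an element of valuation $e_{n-1}<s$, which is absurd.
\end{proof}

Propositions~\ref{p:local} and~\ref{p:counter} prove Theorem~\ref{t:local}. For instance, there are defined, non-vanishing triple Massey products modulo $4$ over $\QQ_3$, and modulo $9$ over $\QQ_7$. We now globalize these examples. Unlike that of \cite[\S7]{HW23}, the resulting products already fail to vanish over a completion.

\begin{thm}\label{t:counter}
Let $k$ be a number field with $k(\mu_p)\neq k(\mu_q)$. For some $n$ with $3\leq n\leq r+1$, there exist $n$ surjective characters $\Gamma_k\to\ZZ/q$ whose Massey product is defined and does not vanish.
\end{thm}

\begin{proof}
Let $\kappa\colon\Gamma_k\to\ZZ_p$ be a surjection defining the cyclotomic $\ZZ_p$-extension. It remains surjective on $\Gamma_{k(\mu_p)}$. A group is not the union of two proper subgroups, so some $\sigma\in\Gamma_{k(\mu_p)}$ acts non-trivially on $\mu_q$ and satisfies $\kappa(\sigma)\in\ZZ_p^*$. By Chebotarev's theorem, there is a finite place $v\nmid p$ such that $K=k_v$ is as above and $\kappa(F)$ is a unit. After rescaling, $\kappa(F)=-1$. We take $n$ and $\phi_K$ as above.

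Define $\psi\colon\Gamma_k\to U/Z$ by $\psi(\sigma)=(1+J)^{\kappa(\sigma)}$. Let $M\subset U/Z$ be the abelian normal subgroup of matrices that differ from the identity only in row $0$, with $\Gamma_k$ acting by conjugation through $\psi$. As $\phi_K$ and $\psi$ agree modulo $M$ on $F$ and $T$, the map $\sigma\mapsto\phi_K(\sigma)\psi(\sigma)^{-1}$ is a cocycle $\Gamma_K\to M$.

The Cartier dual $\widehat M$ is split by $k(\mu_{p^\infty})$, hence is unramified at $v$. By Chebotarev's theorem, a class in $H^1(k,\widehat M)$ that is locally trivial outside $v$ is inflated from the splitting field and vanishes on all cyclic subgroups of its Galois group. It is therefore trivial at $v$ too. By Poitou--Tate duality, $H^1(k,M)\to H^1(K,M)$ is onto; see \cite[Chapter IX, \S2]{NSW}. As coboundaries extend, our local cocycle is the restriction of a cocycle $c\colon\Gamma_k\to M$. Then $\sigma\mapsto c(\sigma)\psi(\sigma)$ is a homomorphism $\Gamma_k\to U/Z$ extending $\phi_K$. Its superdiagonal characters are surjective, and their Massey product does not vanish, by Proposition~\ref{p:counter}.
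\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Apply Theorem~\ref{t:vanishing} to each primary component. This shows that (a) implies (b), and that (a) implies (c) under the stated hypothesis on $m$. Clearly (c) implies (b).

Suppose that (a) fails at the prime $p$, and let $q$ be the largest power of $p$ dividing $m$. Take as $p$-primary components the $n$ characters given by Theorem~\ref{t:counter}. At every other prime $p'\mid m$, take $n$ copies of the reduction of a surjection $\kappa'\colon\Gamma_k\to\ZZ_{p'}$; their Massey product is defined, by means of $(1+J)^{\kappa'}$. We obtain $n$ classes of order $m$ that violate (b).
\end{proof}

\end{document}
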